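# A hidden mass of relativistic Luttinger fermions and a symmetry-protected model of self-organized criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Truncated renormalization flows indicate that Yukawa theories with relativistic Luttinger fermions separate low and high scales without fine-tuning. We study this self-organized criticality with all symmetry-allowed operators included. Luttinger fermions possess a Lorentz-invariant mass term of fifth order in the Abrikosov matrices, which no linear symmetry can forbid. It is generated at three loops with a finite coefficient that we prove to be nonzero. At any finite flavor number, weak coupling therefore leads to a symmetric phase. We then construct a Yukawa model with anticommuting $(1,0)\oplus(0,1)$ fields that has the same partial fixed point, while a chiral symmetry forbids all fermion masses. For every flavor number $n\ge2$, and to all orders in perturbation theory, an open set of initial conditions generates an exponentially small scale. The Fierz-complete flow is attracted to a unique asymptotically free ray. At large $n$ we obtain the scalar propagator in closed form. The ratio of the scalar curvature mass to the fermion gap is $2/\sqrt\pi$, replacing the estimate $0.786$, and the scalar pole lies at $0.98$ times the fermion gap.

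## I. Introduction

A scalar field in four dimensions is light only if its theory lies close to a phase transition. Since the scalar mass is a relevant direction of the renormalization group (RG), this normally requires a delicate choice of microscopic parameters [1]. Some driven statistical systems instead approach criticality on their own [2]. Bornholdt and Wetterich proposed that a relativistic theory could do the same if a large anomalous dimension made the scalar mass marginal [3].

Gies and Picciau [4] found such behavior in a Yukawa model with relativistic Luttinger fermions, whose kinetic term is of second order [5,6]. In an improved local potential approximation (LPA′) of the functional RG, the interactions approach a partial fixed point with $\eta_\phi\simeq2$. The model then always reaches the broken phase, generically at an exponentially small scale. The scalar-to-fermion mass ratio came out as $0.786$ at large flavor number. Eckert and Gies have since resolved the full potential and refined the mass ratios within the same ansatz [7]. The mean-field phase diagram is studied in [8].

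Naturalness, however, concerns every operator that the symmetries allow. For second-order fermions, mass terms are relevant and four-fermion terms are marginal. In the present work we take both into account. We show that the model of [4] has an overlooked relevant operator, which ends its self-organized criticality at weak coupling. We then give a model in which the mechanism holds to all orders, and we determine its spectrum exactly at large flavor number.

The first result has a precedent in bilayer graphene, where interactions generate a relevant term that splits a quadratic band touching [9,10]. Our model uses the Joos–Weinberg kinetic operator [11]. That chiral symmetry forbids masses in this representation is known for bosonic tensor fields [12], and Wetterich applied it to the hierarchy problem [13]. Anticommuting fields with a second-order action and symplectic symmetry were studied in [14]. The five-form used below is classical, and it also appears in Brown's work on graph integrals [15].

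The new mass term is introduced in Sec. II and computed in Sec. III. Section IV defines the protected model, Sec. V solves its flow, and Sec. VI gives its spectrum. We conclude in Sec. VII. The appendices contain the algebraic and analytic details.

## II. The $\gamma_{11}$ Yukawa model and its mass terms

The Euclidean action of [4] is

$$
S=\int d^4x\Big[\bar\psi\,G(-i\partial)\psi-h\phi\,\bar\psi\gamma_{11}\psi+\tfrac12(\partial\phi)^2+\tfrac12m^2\phi^2+\tfrac\lambda8\phi^4\Big],\tag{1}
$$

with $N_{\rm f}$ flavors of $d_\gamma=32$ components and $G(p)=G_{\mu\nu}p_\mu p_\nu$. Let $\gamma_1,\dots,\gamma_{11}$ be hermitean Dirac matrices, and let $E_1,\dots,E_9$ be an orthonormal basis of the real traceless symmetric $4\times4$ matrices. The Abrikosov algebra is solved by $G_{\mu\nu}=\sqrt{4/3}\sum_a(E_a)_{\mu\nu}\gamma_a$. In particular,

$$
G(p)^2=p^4,\qquad \{G(p),\gamma_{11}\}=0,\qquad \frac{\operatorname{tr}G(p)G(q)}{d_\gamma}=\frac{4(p\cdot q)^2-p^2q^2}{3}.\tag{2}
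$$

We use the abbreviations

$$
g=\frac{h^2}{m^2},\qquad \hat g=\frac{g}{16\pi^2},\qquad L=\frac1{N_{\rm f}d_\gamma\hat g}.
$$

With a cutoff $\Lambda$, the initial conditions of [4] are $\epsilon_\Lambda=m^2/\Lambda^2$ and $h_\Lambda^2=h^2/\Lambda^2$. Self-organized criticality is expected for $L\gg1$, where the large-$N_{\rm f}$ gap is $m_\psi^2\sim\Lambda^2e^{-L}$.

### A. A mass term of fifth order

Four mass matrices, $1,\gamma_{10},\gamma_{11},\gamma_{10}\gamma_{11}$, are listed in [6]. This list is incomplete. The 16-dimensional spinor of $\gamma_1,\dots,\gamma_9$ is reducible under the Lorentz group, being $(\frac32,\frac12)\oplus(\frac12,\frac32)$. A matrix that distinguishes the two parts is

$$
M=\frac{3\sqrt3}{160}\,\mathbb G,\qquad \mathbb G=G_{\mu\nu}G_{\nu\rho}G_{\rho\sigma}G_{\sigma\tau}G_{\tau\mu}.\tag{3}
$$

Its properties are derived in App. A. It is hermitean, satisfies $M^2=1$, and is a sum of products of five distinct $\gamma_a$. It anticommutes with $\gamma_{10}$ and $\gamma_{11}$. Reversing the order of the factors leaves it unchanged, so $\bar\psi M\psi$ is real in Minkowski signature whenever the kinetic term is.

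The term $\nu\bar\psi M\psi$ gaps the fermions. The eigenvalues of $[G(p)+\nu M]^2$ are

$$
p^4+2c_j\nu p^2+\nu^2,\qquad c_1=\pm\frac5{\sqrt{27}},\quad c_2=\mp\frac3{\sqrt{27}},\tag{4}
$$

with multiplicities 12 and 20. Since $|c_j|<1$, they are strictly positive for $\nu\neq0$. We will not need the overall sign of the $c_j$.

We also need the totally antisymmetric function

$$
\omega[k_1,\dots,k_5]=\sum_{\pi\in S_5}\operatorname{sgn}\pi\;(k_{\pi1}\cdot k_{\pi2})(k_{\pi2}\cdot k_{\pi3})\cdots(k_{\pi5}\cdot k_{\pi1}).
$$

Averaging over a common $O(4)$ transformation of five momenta gives

$$
\big\langle G(k_1)\cdots G(k_5)\big\rangle_{O(4)}=\frac{\omega[k_1,\dots,k_5]}{225}\,\mathbb G .\tag{5}
$$

### B. Absence of a protecting symmetry

*Every linear symmetry of the kinetic term leaves $\bar\psi M\psi$ invariant.* This covers flavor and axial transformations, parity, charge conjugation and their combinations, for any number of flavors.

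To prove it, collect $\psi$ and $\bar\psi^T$ in $\Psi$ and write the kinetic term as $\frac12\Psi^T\mathcal G\Psi$, with

$$
\mathcal G(p)=\begin{pmatrix}0&-G(p)^T\\G(p)&0\end{pmatrix}.
$$

A linear symmetry consists of a constant invertible matrix $A$ and an $O\in O(4)$ such that $A^T\mathcal G(p)A=\mathcal G(Op)$. Consider the integral over five unit vectors

$$
\mathcal M=\int\prod_i d\Omega_i\;\omega[k_1,\dots,k_5]\;\mathcal G(k_1)\mathcal G(k_2)^{-1}\mathcal G(k_3)\mathcal G(k_4)^{-1}\mathcal G(k_5).
$$

For unit vectors, $G^{-1}=G$. By Eq. (5), and because $\omega$ is even under reversal, $\frac12\Psi^T\mathcal M\Psi$ is a nonzero multiple of $\bar\psi M\psi$. In $A^T\mathcal MA$, each argument $k_i$ is replaced by $Ok_i$ in the matrix product. The weight is $O(4)$ invariant, so $A^T\mathcal MA=\mathcal M$.

Thus $\nu$ is an allowed relevant coupling of dimension two in every interacting theory of relativistic Luttinger fermions.

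## III. Perturbative generation of the mass

We now show that setting $\nu=0$ in the bare action does not help.

### A. Three-loop self-energy

A contribution to $M$ needs five propagators $G(k)/k^4$ on the open fermion line, hence six Yukawa vertices. The leading order is $h^6$, with the six vertices joined in pairs by $D(q)=1/(q^2+m^2)$. Removing the six factors of $\gamma_{11}$ gives a minus sign, which cancels the sign with which the self-energy enters the inverse propagator. At zero external momentum,

$$
\nu M=h^6\sum_{\text{1PI pairings}}\int\frac{G(k_1)\cdots G(k_5)}{k_1^4\cdots k_5^4}\,DDD .
$$

Six of the ten one-particle irreducible pairings contain a self-energy insertion. Two of the $k_i$ then coincide, and Eq. (5) gives zero. In the other four, the loop momenta can be chosen as follows.

| Pairing | $k_1,\dots,k_5$ (up to signs) | $\omega$ | Scalar lines |
|---|---|---|---|
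| (13)(25)(46) | $p,\ p+k,\ k,\ l+k,\ l$ | $10W$ | $D(p)D(k)D(l)$ |
| (14)(25)(36) | $p,\ l,\ k,\ p+k,\ l+k$ | $10W$ | $D(p)D(p-l)D(l+k)$ |
| (14)(26)(35) and its mirror image | $k,\ p+k,\ l+k,\ l,\ p$ | $-10W$ | $D(k)D(p)D(p-l)$ |

The signs are those of the permutations relative to the first row. The function $W$ is evaluated in App. A:

$$
W=k^4|p_\perp|^3|l_\perp|^3\cos\theta\,\sin^2\theta .\tag{6}
$$

Here $p_\perp,l_\perp$ are the components orthogonal to $k$, and $\theta$ is the angle between them.

Under $l_\perp\to-l_\perp$, $W$ is odd, and the only other factor that changes is $D(p-l)$. The first diagram therefore vanishes. The rest give

$$
\nu M=-\tfrac2{45}h^6J\,\mathbb G,\qquad
J=\int_{k,p,l}\frac{W\,D(p-l)\,D(p)\,[\,2D(k)-D(l+k)\,]}{k^4\,p^4\,(p+k)^4\,l^4\,(l+k)^4},\tag{7}
$$

with $\int_p=\int d^4p/(2\pi)^4$.

This integral converges without a regulator. If one, two or three loop momenta are soft, at most one, three or five fermion lines are soft, and the infrared degrees are $4-2$, $8-6$ and $12-10$. The ultraviolet degrees are at most $4-6$, $8-10$ and $12-16$.

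### B. Sign of the coefficient

*With a cutoff.* Multiply each fermion propagator by a cutoff function $\chi(q^2)\ge0$ supported in $q^2\le\Lambda^2$, and take $\epsilon_\Lambda>1$. Then

$$
2D(k)-D(l+k)\ge\frac2{\Lambda^2+m^2}-\frac1{m^2}>0 .
$$

Pair each configuration with its image under $l_\perp\to-l_\perp$. Since $D(p-l)$ increases with $\cos\theta$, the configuration with $W>0$ has the larger weight. Hence $J>0$ for every such cutoff. For large $\epsilon_\Lambda$, the leading term comes from $2p_\perp\cdot l_\perp/m^4$ in the expansion of $D(p-l)$, so that

$$
\nu\propto-\,h_\Lambda^6\,\epsilon_\Lambda^{-4}\,\Lambda^2 .\tag{8}
$$

*Without a cutoff.* The six momenta $k,p,l,p+k,l+k,p-l$ are the edges of a tetrahedron. In units $m=1$, their Schwinger weights are:

- $\alpha$ for $1/q^4$;
- $\alpha\rho(\alpha)$ for $D(q)/q^4$, where $\rho(\alpha)=(\alpha-1+e^{-\alpha})/\alpha$;
- $e^{-\alpha}$ for $D(p-l)$.

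Let $A$ be the resulting quadratic form in $(k,p,l)$, and let $U=\det A$. The Gaussian integral contributes $(4\pi)^{-6}U^{-2}$.

We evaluate the numerator by Wick's theorem. Only its totally antisymmetrized part survives, so the $G_{\mu\nu}$ may be treated as anticommuting. Lorentz traces of fewer than five of them vanish (App. A). Each of the twelve cycles of length five arises from $2^5$ contractions, which cancels the factor $2^{-5}$ of the covariances. The result is $W\mathbb G$, with the Gram matrix $B$ of $(k,p,l)$ replaced by $A^{-1}$. Since $W=-(\det B)^2(B^{-1})_{pl}$ and $A_{pl}=-\alpha_{p-l}$, this equals $\alpha_{p-l}\mathbb G/U^2$.

All six edges now carry a factor $\alpha$. In both terms of Eq. (7), the three massive edges form a path. The edge $p-l$ is at its end in the first term and in its middle in the second. Let $x,y,z$ be the parameters along the path, and let $a,b,c$ be the other three. Then

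$$
\nu=-\frac{160}{3\sqrt3}\,\mathcal J\,\hat g^3m^2,\tag{9}
$$

$$
\mathcal J=\int_0^\infty dx\,dy\,dz\;xyz\,\rho(x)\rho(y)\rho(z)\,K(x,y,z)\,[\varphi(x)+\varphi(z)-\varphi(y)],
$$

where $K=\int_0^\infty abc\,U^{-4}\,da\,db\,dc$ and $\varphi(\alpha)=e^{-\alpha}/\rho(\alpha)$. The function $\rho$ increases, so $\varphi$ decreases.

For $x\le y\le z$, write $K_x,K_y,K_z$ for $K$ with the indicated parameter in the middle. Appendix B proves

$$
K_x\le K_y+K_z .\tag{10}
$$

Summing $K\,[\dots]$ over the six orderings gives twice the expression

$$
\begin{aligned}
&\varphi(z)(K_x+K_y+K_z)+[\varphi(x)-\varphi(z)](K_y+K_z-K_x)\\
&\qquad+[\varphi(y)-\varphi(z)](K_x+K_z-K_y).
\end{aligned}\tag{11}
$$

By Eq. (10), the last two terms add up to at least $2[\varphi(y)-\varphi(z)]K_z\ge0$. Hence $\mathcal J>0$. The first term gives $\mathcal J>4.1\times10^{-6}$ (App. B), so that

$$
|\nu|>1.2\times10^{-4}\,\hat g^3m^2\tag{12}
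$$

at this order. The induced mass is thus a finite, regulator-independent threshold effect of the heavy scalar.

### C. Long-range behavior

With $\nu$ included in the propagator, the fermion loop gives the curvature of the effective potential at the origin:

$$
V''(0)=m^2-N_{\rm f}h^2\!\int_p\operatorname{tr}\,[G(p)+\nu M]^{-2}=m^2\Big\{1-\frac1L\Big[\ln\frac{\Lambda_0^2}{|\nu|}+O(1)\Big]\Big\}.\tag{13}
$$

Here $\Lambda_0=\Lambda$ with a cutoff. Without one, $\Lambda_0=m$, and the mass is renormalized at that scale. The $O(1)$ term is finite by Eq. (4). A constant field adds $h^2\phi^2$ to the eigenvalues (4), so $V'(\phi)/\phi$ increases with $\phi^2$. A stable origin is therefore the only minimum of this potential.

Now let $L\to\infty$ at fixed $N_{\rm f}$. The logarithm in Eq. (13) grows only like $3\ln L$ by Eq. (9), or like $4\ln L$ by Eq. (8) at fixed small $h_\Lambda$. Hence $V''(0)/m^2\to1$. Each further fermion loop momentum is cut off at $|\nu|^{1/2}$ and costs at most a factor of order $\hat g\ln(\Lambda_0^2/|\nu|)$. This tends to zero, so the expansion is controlled at all scales.

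*At every finite $N_{\rm f}$, the weakly coupled model is therefore in a $\mathbb Z_2$-symmetric phase, with a fermion gap that is only a power of the coupling.* The limits $N_{\rm f}\to\infty$ and $L\to\infty$ do not commute.

Symmetry breaking requires $|\nu|\lesssim\Lambda_0^2e^{-L}$. For $N_{\rm f}=1$ and no cutoff, Eq. (12) restricts this to $L\lesssim30$ at leading logarithmic accuracy. The mechanism of [4] can then bridge at most about seven orders of magnitude. Going further requires canceling $\nu$ against a bare term with quadratic precision.

## IV. The $\gamma_5$ Yukawa model

The argument of Sec. II B builds a mass term that connects the same fields as the kinetic term. Such a term is excluded if these fields have no Lorentz representation in common. We therefore take $n$ flavors of anticommuting fields $\psi=(\psi_L,\psi_R)$ and $\bar\psi$ in the six-dimensional representation $(1,0)\oplus(0,1)$, with

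$$
\tilde G(p)=\begin{pmatrix}0&R(p)\\R(p)^T&0\end{pmatrix},\qquad
\gamma_5=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
$$

$$
R_{ij}(p)=(p_0^2-\vec p^{\,2})\delta_{ij}+2p_ip_j-2p_0\epsilon_{ijk}p_k .\tag{14}
$$

The matrix $R(p)/p^2$ is the rotation defined by the unit quaternion $p/|p|$. The action is Eq. (1) with $G\to\tilde G$ and $\gamma_{11}\to\gamma_5$.

For even $n$, this is the Euclidean version of a real Minkowski action. Take pairs of flavors with kinetic matrix $\tilde G\otimes\tau_3$, Yukawa matrix $1\otimes\tau_1$, and the spin metric that exchanges $L$ and $R$. Multiplying $\bar\psi$ by $\tau_3$ and diagonalizing gives $\tilde G\mp ih\phi$. The chiral rotations $e^{\mp i\pi\gamma_5/4}$ of $\psi$ and $\bar\psi$ turn both into $\tilde G-h\phi\gamma_5$.

The spin-one character formula gives $\operatorname{tr}R(p)R(q)^T=4(p\cdot q)^2-p^2q^2$. Thus all three relations (2) hold with $d_\gamma=6$. The LPA′ flows depend on the algebra only through these relations. The flow equations of [4,7], including the partial fixed point, therefore carry over with $N_{\rm f}d_\gamma\to6n$.

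Besides $SO(4)$, the model has three symmetries:

- the chiral $\mathbb Z_2$: $\psi\to\gamma_5\psi$, $\bar\psi\to-\bar\psi\gamma_5$, $\phi\to-\phi$;
- parity, which exchanges $L$ and $R$ and reverses $\phi$;
- $Sp(2n)$ acting on $(\psi,\bar\psi)$, because $\tilde G$ and $\gamma_5$ are symmetric matrices.

A cutoff function multiplying $\tilde G$ respects all of them.

We can now list all invariant operators of dimension at most four. The element $-1\in SO(4)$ acts trivially on the fields, so the number of derivatives is even. The $LR$ bilinears transform as $(1,1)$ and need two derivatives, which gives only the kinetic term. The $LL$ and $RR$ bilinears are $\mathbb Z_2$ odd and need an odd power of $\phi$. With parity, this gives only the Yukawa term. Apart from the terms in the action, only four-fermion operators remain.

Every quartic $Sp(2n)$ invariant is a sum of products of two singlets $\bar\psi\Gamma\psi$ with symmetric $\Gamma$. The symmetric $6\times6$ matrices split into four classes:

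| Class $\alpha$ | $-$ | $+$ | $2$ | $1$ |
|---|---|---|---|---|
| Matrices | $\gamma_5$ | $1$ | $(2,0)\oplus(0,2)$ | $(1,1)$ |
| Dimension $d_\alpha$ | 1 | 1 | 10 | 9 |

With a real basis normalized by $\operatorname{tr}\Gamma_A\Gamma_B=\delta_{AB}$, the general interaction is

$$
\mathcal L_4=-\frac12\sum_\alpha t_\alpha\sum_{A\in\alpha}(\bar\psi\Gamma_A\psi)^2 .\tag{15}
$$

For large positive $m^2$, we integrate out the scalar at the scale $\Lambda_0$. *The resulting theory has no relevant operator at any order, and its only marginal couplings are the four $t_\alpha$.* For the Yukawa action at weak coupling, $t_-=6g$ at leading order, and the other three are of order $g^2$.

## V. Renormalization flow

It remains to show that the additional marginal couplings do not spoil the mechanism. Let $\ell=\ln(\Lambda_0/k)$, and let a dot denote $8\pi^2\,d/d\ell$. The one-loop flow, derived in App. C, is

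$$
\begin{aligned}
\dot t_\pm&=\mp\big(n-\tfrac13\big)t_\pm^2\pm\tfrac13t_\pm(t_\mp+10t_2)+\tfrac{11}3t_\pm t_1+\tfrac{10}3t_1t_2,\\
\dot t_2&=\tfrac13t_1(t_++t_-+10t_2),\\
\dot t_1&=-\tfrac{n-6}3t_1^2+\tfrac19t_1(t_+-t_-)+\tfrac1{54}\big[(t_++t_-+10t_2)^2+(t_+-t_-)^2\big].
\end{aligned}\tag{16}
$$

The $t_-^2$ term of $\dot t_-$ gives $\dot g=(6n-2)g^2$, in agreement with [4]. The last line shows that this single channel is not closed under the flow.

### A. An attractive ray

Introduce $r_\alpha=t_\alpha/t_-$, and let a prime denote the derivative with respect to $\tau$, where $d\tau=t_-d\ell/8\pi^2$. Then

$$
\begin{aligned}
(\ln t_-)'&=b:=n-\tfrac13(1+r_+)-\tfrac{10}3r_2+\tfrac{11}3r_1+\tfrac{10}3r_1r_2,\\
r_+'&=-\big(n-\tfrac23\big)r_+(1+r_+)+\tfrac{20}3r_+r_2+\tfrac{10}3r_1r_2(1-r_+),\\
r_2'&=\tfrac13r_1(1+r_++10r_2)-b\,r_2,\\
r_1'&=\tfrac1{54}\big[(1+r_++10r_2)^2+(1-r_+)^2\big]-r_1\big[b+\tfrac19(1-r_+)+\tfrac{n-6}3r_1\big].
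\end{aligned}\tag{17}
$$

Take any $n\ge2$ and consider the cone

$$
t_->0,\qquad|r_+|\le\tfrac1{10},\qquad|r_2|\le\tfrac1{50},\qquad|r_1|\le\tfrac1{20}.\tag{18}
$$

Its interior contains the weakly coupled Yukawa initial conditions. All of the following estimates are obtained by bounding Eq. (17) term by term, with $n=2$ as the worst case.

First, $n-0.62\le b<n$ in the cone, so $t_-$ grows towards the infrared.

Second, the outward velocities on the $r_+$, $r_2$ and $r_1$ faces are below $-0.1$, $-0.005$ and $-0.016$, respectively. The flow cannot leave the cone.

Third, the Jacobian of the flow of $(r_+,r_2,r_1)$ is bounded by

$$
\begin{pmatrix}-0.92&0.85&0.08\\0.03&-1.47&0.38\\0.04&0.66&-1.42\end{pmatrix}.
$$

The diagonal entries are upper bounds, and the others bound absolute values. In the norm $\max(|\delta r_+|/2,|\delta r_2|,|\delta r_1|)$, the weighted row sums are all below $-0.45$. Any two trajectories therefore approach each other at least as fast as $e^{-0.45\tau}$.

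It follows that the cone contains exactly one fixed ray, which attracts the whole cone. The theory is asymptotically free along this ray. For large $n$,

$$
r_1^*\simeq\frac1{27n},\qquad r_2^*\simeq\frac1{81n^2},\qquad r_+^*=O(n^{-4}).
$$

### B. Scale separation to all orders

Since there is no relevant coupling, higher loops only add terms of degree at least three in the $t_\alpha$ to Eq. (16). They change the right-hand sides of Eq. (17) by $O(t_-)$. The three estimates above have finite margins. At any loop order, the cone thus stays invariant and contracting while $t_-$ is below some fixed $t_0>0$. The ratios stay within $O(t_-)$ of their one-loop values.

Let $k_{\rm c}$ be the scale at which $t_-$ reaches $t_0$, starting from $t_-=6g$. Integrating $d\ell=8\pi^2b^{-1}t_-^{-2}[1+O(t_-)]\,dt_-$ gives

$$
\ln\frac{\Lambda_0}{k_{\rm c}}=\frac cg+O\Big(\ln\frac1g\Big),\qquad \frac{4\pi^2}{3n}<c\le\frac{4\pi^2}{3(n-0.62)} .\tag{19}
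$$

*For every $n\ge2$, all weakly coupled initial conditions in the cone reach strong coupling at an exponentially small scale, dominated by the $\gamma_5$ channel.* Since $1/g=\epsilon_\Lambda/h_\Lambda^2$, the exponent is linear in the bare scalar mass parameter, and nothing has to be tuned.

The couplings at $k_{\rm c}$ become universal as $g\to0$. The initial ratios are forgotten as a power of $g$, with exponent $1+O(1/n)$. In general, corrections to universality thus fall off like a power of $1/\ln(\Lambda_0/k_{\rm c})$. This is slower than the $(k/\Lambda)^2$ behavior found in [4] without four-fermion couplings.

## VI. Large-$n$ mass spectrum

For $n\to\infty$, the other channels are suppressed on the ray, and the saddle point of the $\gamma_5$ channel is exact, as in the Gross–Neveu model [16]. Put $\mathcal N=6n$ and $\sigma=h\phi$. The gap equation

$$
\frac1g=\mathcal N\int_p\frac1{p^4+\sigma^2}
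$$

has a solution $\sigma=m_\psi^2>0$ for every $g>0$, so the chiral symmetry is broken. The bare kinetic and quartic terms of the scalar are suppressed by $m_\psi^2/\Lambda_0^2$. Only Eq. (2) enters what follows, so the results also hold for the $\gamma_{11}$ model if $N_{\rm f}\to\infty$ is taken first.

We add the fermion bubble to $1/g$ and use the gap equation. With $p'=p+q$, the inverse propagator of $\sigma$ is

$$
\Gamma(q)=\frac{\mathcal N}2\int_p\frac{4\sigma^2+(p^2-p'^2)^2+\frac83[p^2p'^2-(p\cdot p')^2]}{(p^4+\sigma^2)(p'^4+\sigma^2)} .\tag{20}
$$

This is finite and positive for all Euclidean $q$, so there is no tachyon. Appendix D gives $\Gamma=\mathcal Nf(Q)/32\pi^2$ with $Q=q^2/\sigma$ and

$$
f(Q)=\frac23-\frac{4-Q^2}3I_1+\operatorname{Re}\Big[\Big(2-\frac{Q^2}3-\frac{4iQ}3\Big)I_2\Big],\tag{21}
$$

$$
I_1=-2+\frac\pi Q-\frac{\sqrt{4-Q^2}}Q\arccos\frac Q2,\qquad I_2=\int_0^1dx\,\ln[i+x(1-x)Q].
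$$

Expanding, $f=2+\frac\pi2Q+O(Q^2)$. The curvature mass, which is the quantity considered in [4,7], is therefore

$$
\frac{m_\sigma}{m_\psi}=\frac2{\sqrt\pi}\simeq1.128 .\tag{22}
$$

The difference from the LPA′ value $0.786$ has a simple origin. The wave function renormalization $Z=\mathcal N/(64\pi\sigma)$ depends on the field already at leading order. The LPA′ neglects this dependence and projects onto the running minimum. Integrating the fermionic term of $\eta_\phi$ in [4] at *fixed* $\sigma$, with $u=\sigma^2/k^4$, gives

$$
Z=\frac{\mathcal N}{64\pi^2\sigma}\int_0^\infty\frac{du}{\sqrt u}\Big[\frac{(1-u)^2-4u}{(1+u)^4}+\frac{4(1-u)}{(1+u)^3}\Big]=\frac{\mathcal N}{64\pi\sigma},
$$

which confirms our result independently.

The function $f$ is analytic for $|Q|<2$ and has a branch point at $Q=-2$. The fermion poles lie at $p^2=\pm i\sigma$, so the real two-fermion threshold is $\sqrt2\,m_\psi$ rather than $2m_\psi$. Below it, $f$ has exactly one real zero, $Q\simeq-0.962$ (App. D). The scalar is a bound state with pole mass

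$$
M_\sigma\simeq0.98\,m_\psi .\tag{23}
$$

## VII. Conclusions

Relativistic Luttinger fermions have a mass term that linear symmetries cannot exclude, and the $\gamma_{11}$ Yukawa model generates it at three loops. At finite flavor number, the model therefore has a symmetric phase and only a limited range of natural scale separation.

The mechanism proposed in [4] survives in the $(1,0)\oplus(0,1)$ representation. There it holds with a complete set of relevant and marginal operators, for every $n\ge2$, and to all orders in perturbation theory. The exact large-$n$ mass ratios are $2/\sqrt\pi$ and $0.98$, so the closeness of the earlier estimate to the Higgs-to-top ratio was an effect of the truncation.

Our results rest on weak-coupling and large-$n$ expansions. We have derived the condensate only at large $n$. For small $n$, we have shown that the corresponding channel dominates the approach to strong coupling. Like its Luttinger counterpart, the new model has anticommuting fields of integer spin and complex fermion poles. Whether its singlet sector is unitary remains open.

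## Appendix A: Invariants of the Abrikosov algebra

*Invariant elements.* Elements of rank $j$ in the Clifford algebra of $\gamma_1,\dots,\gamma_9$ correspond to alternating $j$-forms on traceless symmetric matrices. Multilinear $O(4)$ invariants of matrices are linear combinations of products of traces [17]. The invariant alternating forms are thus generated by

$$
\omega_j(A_1,\dots,A_j)=\sum_\pi\operatorname{sgn}\pi\,\operatorname{tr}(A_{\pi1}\cdots A_{\pi j}).
$$

These vanish for even $j$ by cyclicity, for $j=3,7$ by transposition, and for $j=1$ by tracelessness. The form $\omega_9$ vanishes because a reflection has determinant $-1$ on the nine-dimensional space. Also $\omega_5\wedge\omega_5=0$. The invariant elements are therefore spanned by $1$ and

$$
\Omega=\sum_{a_1<\dots<a_5}\omega_5(E_{a_1},\dots,E_{a_5})\,\gamma_{a_1}\cdots\gamma_{a_5}.
$$

Since $\mathbb G$ is odd and invariant, $\mathbb G=(4/3)^{5/2}\Omega$. Since $\Omega^2$ is even and invariant, it is the number $|\omega_5|^2$.

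*Normalization.* The form $\omega_5$ vanishes if one argument is the unit matrix. We may thus use the basis $e_{ii}$, $Y_{ij}/\sqrt2$ of all symmetric matrices, where $Y_{ij}=e_{ij}+e_{ji}$. A component is nonzero only if its five matrices form a closed walk. It then consists of ten equal terms, from five starting points and two directions.

There are 12 triangles with two diagonal entries, each of magnitude $10/2^{3/2}$. There are 12 quadrilaterals with one diagonal entry, each of magnitude $10/4$. Hence $|\omega_5|^2=150+75=225$, and $M=\Omega/15$ satisfies $M^2=1$. Projecting $G(k_1)\cdots G(k_5)$ onto $\Omega$ gives Eq. (5), because $\omega[k_1,\dots,k_5]=\omega_5(k_1k_1^T,\dots,k_5k_5^T)$.

*Equation (6).* By antisymmetry, $\omega[p,p+k,k,l+k,l]$ equals

$$
\omega_5(pp^T,\;pk^T+kp^T,\;kk^T,\;lk^T+kl^T,\;ll^T).
$$

This is unchanged by adding multiples of $k$ to $p$ or $l$. It is homogeneous of degrees $4,3,3$ in $k,p_\perp,l_\perp$. For $k=e_2$, $p=e_1$ and $l=e_1\cos\theta+e_3\sin\theta$, it reduces to

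$$
\cos\theta\sin^2\theta\;\omega_5(e_{11},Y_{12},e_{22},Y_{23},Y_{13})=10\cos\theta\sin^2\theta .
$$

*Equation (4).* The weights of the 16-dimensional spinor are $\frac12[\pm(1,0)\pm(0,1)\pm(1,1)\pm(1,-1)]$. They contain the highest weights $(\frac32,\frac12)$ and $(\frac12,\frac32)$, whose multiplets exhaust the dimension. The traceless invariant $M$ takes opposite values $\pm1$ on them.

Under the rotations that fix a unit vector $\hat p$, each multiplet splits into spins 1 and 2. Thus $M$ and $G(\hat p)$ act as $2\times2$ matrices for each spin. The blocks of $M$ are traceless. The blocks of $G(\hat p)$ have traces $T_j\in\{0,\pm2\}$ with $3T_1+5T_2=0$, so they are traceless too. Hence $C=\frac12\{G(\hat p),M\}$ is a number $c_j$ on each block.

Now $C$ is the contraction of the unit five-form with a unit vector. It is traceless, and by irreducibility of the nine-dimensional representation its squared norm is $5/9$. Therefore $3c_1+5c_2=0$ and $(3c_1^2+5c_2^2)/8=5/9$, which gives Eq. (4). The second 16-dimensional block differs by the signs of both $G$ and $M$, and has the same $c_j$.

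## Appendix B: Parametric integrals

Assign $x,y,z$ to the edges $12,23,34$ and $a,b,c$ to the edges $13,24,14$. The sum over spanning trees is $U=A_0+B_0b+A_1c+B_1bc$, with

$$
\begin{aligned}
A_0&=z[xy+a(x+y)],& B_0&=x(y+z)+a(x+y+z),\\
A_1&=xy+yz+zx+a(x+y),& B_1&=y+z+a .
\end{aligned}
$$

Put $P_0=A_0B_1$ and $P_1=A_1B_0$. Then $P_1-P_0=[x(y+z)+a(x+y)]^2\ge0$. Integrating over $c$ and substituting $b\propto e^s$ gives

$$
K=\frac16\int_0^\infty a\,da\,\frac{H(\ln P_1/P_0)}{P_0P_1},\qquad
H(v)=\int_{-\infty}^\infty\frac{ds}{16\cosh^2\frac s2\,\cosh^2\frac{s-v}2}.
$$

As a convolution of two even unimodal functions, $H$ decreases for $v\ge0$.

Let $x\le y$ and exchange $x$ with $y$. The coefficients $A_0,A_1$ are unchanged, $B_0$ increases, and $B_1$ is multiplied by $(x+z+a)/(y+z+a)$. Thus $P_1$ increases, $P_0$ decreases, and $H$ decreases. It follows that

$$
K(y,x,z)\le\frac{y+z}{x+z}\,K(x,y,z).
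$$

For $x\le y\le z$, this gives $K_y\ge K_x(x+z)/(y+z)$. Exchanging the roles of $y$ and $z$ gives $K_z\ge K_x(x+y)/(y+z)$. The sum of these two inequalities proves Eq. (10).

For the numerical bound, $K$ decreases in each argument and is homogeneous of degree $-6$. So each of $K_x,K_y,K_z$ is at least $K_0z^{-6}$, where $K_0=K(1,1,1)$. Moreover, $\rho(x)\ge x/(x+2)\ge x/(z+2)$. The first term of Eq. (11) then yields

$$
\mathcal J\ge3K_0\int_0^\infty dz\,\frac{e^{-z}}{z^5}\Big[\frac{z^3}{3(z+2)}\Big]^2\ge\frac{K_0}{48},
$$

where the last step is Jensen's inequality for the measure $ze^{-z}dz$. Finally,

$$
K_0=\frac16\int_0^\infty\frac{ab\,da\,db}{(1+2a+2b+3ab)^2(3+2a+2b+ab)^2}\ge\frac16\Big(\frac{5\ln4-6}{27}\Big)^2>1.98\times10^{-4}.
$$

Here we bounded the two brackets by $(1+2a)(1+2b)$ and $(2+a)(2+b)$.

## Appendix C: One-loop coefficients

A momentum shell contributes $d\ell/8\pi^2$ times an angular average. For unit momenta, $\langle R_{ij}R_{kl}\rangle=\frac13\delta_{ik}\delta_{jl}$. This implies

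$$
\langle\tilde G\otimes\tilde G\rangle=\tfrac23\sum_{E\in1}\Gamma_E\otimes\Gamma_E,\qquad
\langle\tilde G\Gamma\tilde G\rangle=\kappa_\alpha\Gamma\quad(\Gamma\in\alpha),
$$

with $(\kappa_-,\kappa_+,\kappa_2,\kappa_1)=(-1,1,0,\frac13)$.

Define $v_\alpha$ by $\sum_At_A\Gamma_A\Gamma\Gamma_A=v_\alpha\Gamma$. The bubble, the two vertex corrections and the two boxes give

$$
\dot t_\alpha=\kappa_\alpha t_\alpha(2v_\alpha-nt_\alpha)+\Box_\alpha,\qquad
\Box_\alpha=\frac4{3d_\alpha}\sum_{A,B}t_At_B\sum_{E\in1}\sum_{F\in\alpha}[\operatorname{tr}\Gamma_F\Gamma_A\Gamma_E\Gamma_B]^2 .
$$

The direct and crossed boxes add because $\tilde G$ is even in $p$. There is no wave function renormalization at this order.

Write the block-diagonal basis elements as $\operatorname{diag}(X_A,Y_A)$. The elements of class 1 have off-diagonal block $e_{ij}/\sqrt2$. The squares of the five traceless $X_A$ sum to $5/3$ times the unit matrix. Hence

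$$
v_\pm=\tfrac16(t_++t_-)+\tfrac53t_2\pm\tfrac32t_1,\qquad v_1=\tfrac16(t_+-t_-)+\tfrac12t_1 .
$$

The box sums fall into three cases, with $|X|^2=\operatorname{tr}X^TX$.

- If $A$ and $B$ are block diagonal, then $F\in1$. The sum over $E,F$ is $\frac14\big(|X_A|^2|Y_B|^2+|X_B|^2|Y_A|^2+2\operatorname{tr}X_AX_B\operatorname{tr}Y_AY_B\big)$.
- If $A,B\in1$, then $F\in1$. The sum over all four indices is $2(81+9)/16=45/4$.
- If $A$ is block diagonal and $B\in1$, then $F$ is block diagonal. The sum over $E,B$ is $\frac14\big(3|X_FX_A|^2+3|Y_FY_A|^2+2\operatorname{tr}X_FX_A\operatorname{tr}Y_FY_A\big)$. The opposite assignment gives the same.

With $s=\frac12(t_++t_-)+5t_2$, we obtain

$$
\Box_\pm=\tfrac23t_1(t_\pm+5t_2),\qquad \Box_2=\tfrac23t_1s,\qquad \Box_1=\tfrac2{27}\big[s^2+\tfrac14(t_+-t_-)^2\big]+\tfrac53t_1^2,
$$

and thus Eq. (16).

The case $n=1$ provides a check. Totally symmetric quartic couplings then drop out by Fierz identities, and only $u_1=t_++t_--5t_2$ and $u_2=t_+-t_--3t_1$ are physical. Equation (16) indeed closes on them:

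$$
\dot u_1=-\tfrac23u_1u_2,\qquad \dot u_2=-\tfrac29u_1^2-\tfrac59u_2^2 .
$$

## Appendix D: Scalar propagator

Set $\sigma=1$, $s=p^2$ and $s'=p'^2$. The numerator of Eq. (20) is

$$
N(s,s')=4+\tfrac13(s-s')^2+\tfrac43Q(s+s')-\tfrac23Q^2 .
$$

Partial fractions turn the integrand into

$$
\frac13\Big[\frac1{s^2+1}+\frac1{s'^2+1}\Big]+\sum_{a,b=\pm i}\frac{N(a,b)}{4ab\,(s-a)(s'-b)} .
$$

In units of $1/16\pi^2$, each tadpole gives $\ln\Lambda^2$. Each bubble gives

$$
\ln\Lambda^2-1-\int_0^1dx\,\ln[-xa-(1-x)b+x(1-x)Q].
$$

The bubble coefficients sum to $-2/3$, so the cutoff cancels. The integrals with $a=-b$ equal $I_1$, and those with $a=b$ equal $I_2$ and its conjugate. This is Eq. (21).

For timelike momenta, put $Q=-w$ with $w=2\sin\vartheta\in(0,2)$. Let $\langle\cdot\rangle$ denote the average over $x\in[0,1]$, and let $\xi=x(1-x)$. Then

$$
\begin{aligned}
f(-w)={}&\frac23+\frac{4-w^2}3\Big[2+\frac\pi2\tan\frac\vartheta2-\vartheta\cot\vartheta\Big]\\
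&+\Big(1-\frac{w^2}6\Big)\langle\ln(1+w^2\xi^2)\rangle-\frac{4w}3\Big[\frac\pi2+\langle\arctan w\xi\rangle\Big].
\end{aligned}
$$

The $w$ derivatives of the last three terms are at most $\frac23(1+\frac\pi4)$, $w/15$ and $-2\pi/3$, respectively. The first bound uses $\vartheta\le\tan\vartheta$. Their sum is negative, so $f(-w)$ is strictly decreasing.

Expanding the averages with $\langle\xi^j\rangle=(j!)^2/(2j+1)!$ gives $f(-0.96)\simeq0.005$ and $f(-0.97)\simeq-0.023$. The unique zero lies between these points, which yields Eq. (23).
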